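# Discrete Kœnigs nets, Pfaffians and terminating Laplace sequences

Claude

*Autonomous unpublished manuscript*

**Abstract.** Affolter and Fairley proved that the Laplace sequence of a discrete Kœnigs net is finite once it collapses to a curve in one direction. We determine all such nets. They are given by a Pfaffian formula in freely chosen discrete curves, which is a discrete version of a classical theorem of Moutard. The formula yields the curve at the other end of the sequence, and a criterion for the sequence to end one step early. We also answer two questions of Affolter and Fairley. Their bound for Laplace degenerations is attained, for every length, by discrete isothermic surfaces. The least number of local singularities of a Laplace transform that forces a singularity in the opposite direction is three.

## 1 Introduction

A *Q-net* is a map $P\colon\mathbb Z^2\to\mathbb{RP}^n$ with planar faces. Intersecting opposite edges of each face gives its two *Laplace transforms* [Do1],
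$$\begin{aligned}\mathcal L_+P(i,j)&=(P(i,j)\vee P(i,j+1))\cap(P(i+1,j)\vee P(i+1,j+1)),\\ \mathcal L_-P(i,j)&=(P(i,j)\vee P(i+1,j))\cap(P(i,j+1)\vee P(i+1,j+1)).\end{aligned}$$
The iterates $P_{\pm m}=\mathcal L_\pm^mP$ form the *Laplace sequence*. It *terminates* if some term collapses to a curve. This can happen in two ways, named after Laplace and Goursat.

There are two classes of discrete Kœnigs nets: the *BS-Kœnigs nets* of [BS2] and the *D-Kœnigs nets* of [Do2]. For both, Affolter and Fairley [AF1] proved the following. If $P_m$ is Laplace (or Goursat) degenerate, then $P_{-m-1}$ (or $P_{-m-2}$) is Laplace degenerate, provided it exists. We strengthen this bound on the length to a classification.

> *Every BS-Kœnigs net with a terminating Laplace sequence arises from a net $[F(i)+G(j)]$ by finitely many Moutard transformations.*

The precise statement is an equivalence, with an explicit formula for the net and no assumption on the backwards transforms. It has a counterpart for D-Kœnigs nets, and the theorem of [AF1] on $\mathbb Z^2$ is a consequence. The formula also explains why the two halves of the sequence differ in length: the first transformation uses the sequence $(-1)^i$, which has no smooth analogue.

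In the smooth theory, the corresponding classification is due to Moutard [Mo], see also [Da]. We borrow the classical plan of shortening the sequence by one transformation at a time, chosen with the help of a quadratic first integral. In the discrete theory, the closest results are these:

- Nets for which both $P_1$ and $P_{-1}$ are Laplace degenerate are described in [KMT].
- Nets with Laplace degenerate $P_m$ are built point by point from boundary data in [AF1, Section 7].
- Generic Kœnigs nets for which both $P_d$ and $P_{-d}$ are Goursat degenerate correspond to pairs of autoconjugate curves [AF2]. That result needs degeneracy on both sides after the same number of steps.
- Smirnov [Sm] gives determinant formulas for general Q-nets with finite Laplace sequence, and leaves explicit solutions of the reductions, including the Moutard case, open.

### Plan of the paper

Section 2 recalls the Moutard equation, and Section 3 states the results. Section 4 translates degenerations into linear algebra, and Section 5 treats iterated Moutard transformations. Section 6 proves the classification. Sections 7 and 8 deal with isothermic surfaces and local singularities, and Section 9 contains closing remarks.

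## 2 Moutard equations

Throughout, $m\ge1$ and $n\ge2$, and nets are defined on $\mathbb Z^2$. *Column* $i$ is $\{i\}\times\mathbb Z$ and *row* $j$ is $\mathbb Z\times\{j\}$. Faces are labelled by their lower left vertex. A *rectangle* is a product of two integer intervals; it may be infinite or a segment. We write $u_{10},u_{01},u_{11}$ for the shifts of $u$ by $(1,0),(0,1),(1,1)$.

A *Moutard equation* is an equation
$$u+u_{11}=a\,(u_{10}+u_{01}),\tag{2.1}$$
where $a$ has no zeros. A solution is determined by arbitrary values on one row and one column. We call the solutions $b(-1)^i+b'(-1)^j$ *trivial*. A trivial solution is determined by its values on one edge.

The *adjoint* equation is
$$z+z_{11}=a_{10}z_{10}+a_{01}z_{01}.\tag{2.2}$$
If $z$ is placed on the faces, then (2.2) at $(i,j)$ is the equation of the transposed system of (2.1) at the vertex $(i+1,j+1)$. It is also the compatibility condition, around that vertex, of
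$$u_{10}+u_{01}=z,\qquad u+u_{11}=az.\tag{2.3}$$
Thus a solution $z$ of (2.2) determines a solution $u$ of (2.1) up to a trivial one. This link is credited to Nieszporski in [Do2].

A *potential* of a pair of solutions $(\theta,u)$ is a function $S$ with
$$S_{10}-S=\theta u_{10}-\theta_{10}u,\qquad S_{01}-S=\theta_{01}u-\theta u_{01}.\tag{2.4}$$
It exists and is unique up to a constant, because both paths across a face give
$$S_{11}-S=a\,(\theta_{01}u_{10}-\theta_{10}u_{01}).\tag{2.5}$$
If $\theta$ has no zeros, then $\tilde u=S/\theta$ is a *Moutard transform* of $u$ [NS]. By (2.4) and (2.5), it solves the Moutard equation with coefficient $\tilde a=a\,\theta_{10}\theta_{01}/(\theta\theta_{11})$. We can rewrite (2.4) as
$$\theta_{10}(\tilde u_{10}+u)=\theta(\tilde u+u_{10}),\qquad \theta_{01}(\tilde u_{01}-u)=\theta(\tilde u-u_{01}).\tag{2.6}$$
These relations are symmetric under $(u,\tilde u,\theta)\mapsto(\tilde u,u,1/\theta)$, so the transformation with $1/\theta$ is inverse to that with $\theta$. On any rectangle, every solution $\tilde u$ comes from a solution $u$, which is unique up to adding a multiple of $\theta$.

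Suppose a solution $v$ vanishes outside finitely many columns. Then a potential of $(u,v)$ is constant to the left of these columns and constant to the right of them. The difference of the two constants is
$$\omega(u,v)=\sum_i\big(u(i,j)v(i+1,j)-u(i+1,j)v(i,j)\big),$$
which is therefore independent of $j$.

Exchanging $i$ and $j$ preserves the form of (2.1) and changes the sign of potentials. So each statement below has a *transposed* version.

## 3 Definitions and results

We use the terminology of [AF1]. A Q-net is *non-degenerate* if any three vertices of a face span a plane. The transform $P_{\pm m}$ *exists* if $P,P_{\pm1},\dots,P_{\pm(m-1)}$ are non-degenerate.

We call $P_m$ *singular at* $(i,j)$ if $P_m(i,j)=P_m(i+1,j)$, and $P_{-m}$ singular at $(i,j)$ if $P_{-m}(i,j)=P_{-m}(i,j+1)$. A transform is *Laplace degenerate* if it is singular everywhere. The transform $P_m$ is *Goursat degenerate* if it is nowhere singular and independent of $j$.

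We use two known characterizations of non-degenerate Q-nets.

- A net is a BS-Kœnigs net if and only if it has representative vectors that solve a Moutard equation [BS1, BS2]. (The version with minus signs used there becomes (2.1) on multiplying by $(-1)^j$.)
- A net is a D-Kœnigs net if and only if it has representative vectors that solve an equation (2.2) [Do2, Section 2].

Let $\theta=(\theta^1,\dots,\theta^d)$ consist of real solutions of (2.1), and let $\theta^*$ be a further solution, real or vector-valued. Order the indices as $0<1<\dots<d<*$. Put $S^{0r}=\theta^r$, choose a potential $S^{rs}$ of $(\theta^r,\theta^s)$ for $0<r<s$, and extend skew-symmetrically.

For $I\subset\{1,\dots,d,*\}$, let $\operatorname{Pf}(I)$ be the Pfaffian of $(S^{rs})$, taken over $I$ if $|I|$ is even and over $\{0\}\cup I$ if $|I|$ is odd. Put $T^0=1$ and $T^k=\operatorname{Pf}(1,\dots,k)$. The data are *admissible* if $T^1,\dots,T^d$ have no zeros.

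**Definition 3.1.** Take $a\equiv1$ and admissible data
$$\theta=X(i)+Y(j),\qquad\theta^*=F(i)+G(j),$$
where $X,Y\colon\mathbb Z\to\mathbb R^d$ and $F,G\colon\mathbb Z\to\mathbb R^{n+1}$. With $T=T^d$, we call
$$y=\operatorname{Pf}(1,\dots,d,*)/T$$
a *Pfaffian solution of order $d$*. The Moutard equation with coefficient $T_{10}T_{01}/(TT_{11})$ is the corresponding *Pfaffian equation*.

The potentials are explicit sums by (2.4). The parameters are thus four curves and finitely many constants.

**Theorem 3.2.** *Let $P$ be a Q-net such that $P_m$ exists.*

1. *$P$ is a BS-Kœnigs net with Laplace degenerate $P_m$ if and only if $P=[y]$ for a Pfaffian solution of order $d=m$ with $X^1(i)=(-1)^i$.*
2. *Let $P_m$ be nowhere singular. Then $P$ is a BS-Kœnigs net with Goursat degenerate $P_m$ if and only if $P=[y]$ for a Pfaffian solution of order $d=m+1$ with $X^1(i)=(-1)^i$, $G=0$ and $S^{1*}=(Y^1-X^1)F$.*

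The other end of the sequence can be read off from the curves. Put
$$\xi(i)=X(i+1)-X(i-1),\qquad\eta(j)=Y(j+1)-Y(j-1).$$

**Theorem 3.3.** *Let $P=[y]$ and $d$ be as in either part of Theorem 3.2.*

1. *For each $i$ there is, up to a factor, exactly one non-zero $(c_0,\dots,c_{d+1})$ with $\sum c_k=0$ and $\sum c_kX(i+k)=0$. For every $j$, the vector*
$$Z(i)=\sum_{k=0}^{d+1}c_kF(i+k)$$
*is a non-trivial linear combination of $y(i,j),\dots,y(i+d+1,j)$. If $P_{-d-1}$ exists, then $P_{-d-1}(i,j)=[Z(i)]$.*
2. *Suppose $P_{-d}$ exists. It is singular at $(i,j)$ if and only if $\det(\eta(j+1),\dots,\eta(j+d))=0$. It is Laplace degenerate if and only if $p\cdot Y$ is $2$-periodic for some non-zero $p\in\mathbb R^d$.*

**Corollary 3.4.** *Let $D$ be a Q-net such that $D_m$ exists. It is a D-Kœnigs net with Laplace degenerate $D_m$ if and only if $D=[y_{10}+y_{01}]$ for a Pfaffian solution of order $d=m$ with $Y^1(j)=(-1)^j$. A D-Kœnigs net with Goursat degenerate $D_m$ has the same form with $d=m+1$.*

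*In both cases $D_{-d-1}$ is Laplace degenerate if it exists. If $D_{-d}$ exists, it is Laplace degenerate exactly when $p\cdot X$ is $2$-periodic for some $p\ne0$.*

A *discrete isothermic surface* is a BS-Kœnigs net whose faces are inscribed in circles. It is asked in [AF1, Section 8.1] whether these have shorter Laplace sequences than general Kœnigs nets. In general they do not.

**Theorem 3.5.** *For every $m$ there is a discrete isothermic surface $P\colon\mathbb Z^2\to\mathbb R^3$ such that $P_m$ and $P_{-m-1}$ exist and are Laplace degenerate.*

It is asked in [AF1, Section 8.4] how many local forwards singularities force a backwards one. Part 1 of the next theorem is implicit in the local proofs of [AF1]. Part 2 is new.

**Theorem 3.6.**

1. *If $P$ is a BS-Kœnigs net and $P_m$ is singular at $(i,j)$, $(i,j+1)$ and $(i,j+2)$, then $P_{-m-1}$ is singular at $(i,j)$ or does not exist.*
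2. *For any $m$ and any two points $e,e'\in\mathbb Z^2$, there is a BS-Kœnigs net such that $P_m$ exists and is singular at $e$ and $e'$, while $P_{-k}$ exists for all $k\ge1$.*

## 4 Laplace sequences and determinants

This section puts the cascade method (see [Do1, AS, Sm]) into the form we need. The representative vectors of a non-degenerate Q-net solve a *Laplace equation*
$$L\colon\quad\alpha u+\beta u_{10}+\gamma u_{01}+\delta u_{11}=0,$$
whose coefficients have no zeros. Let $N(L,R)$ be the space of real solutions on a rectangle $R$ that vanish on its left and right sides. Put
$$R_k^+(i,j)=[i,i+k+1]\times[j,j+k],\qquad R_k^-(i,j)=[i,i+k]\times[j,j+k+1].$$
The space $N(L,R_k^+(i,j))$ is defined by $k(k+1)$ equations in $k(k+1)$ unknowns. Let $\tau_k^+(i,j)$ be their determinant. Define $\tau_k^-(i,j)$ in the same way from solutions on $R_k^-(i,j)$ that vanish on the bottom and top sides, and put $\tau_0^\pm=1$. We call $L$ *$m$-regular* if $\tau_k^+$ has no zeros for all $k<m$.

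For a solution $u$, put
$$u'=\alpha u+\gamma u_{01}=-\beta u_{10}-\delta u_{11}.\tag{4.1}$$
Let $M(i,j)$ be the matrix that sends $(u(i+1,j),u(i+1,j+1))$ to $(u'(i,j),u'(i+1,j))$. Its four entries are non-zero.

Suppose all $M(i,j)$ are invertible. Then $M(i,j)^{-1}$ and $M(i,j+1)^{-1}$ give two expressions for $u(i+1,j+1)$. Equating them gives a Laplace equation $L'$ for $u'$. We denote the iterates by $L^{(k)}$ and $u^{(k)}$.

**Lemma 4.1.** *Let $L$ be $m$-regular.*

1. *For $k<m$, the equation $L^{(k)}$ is defined, and $u\mapsto u^{(k)}$ is a bijection between the solutions of $L$ and of $L^{(k)}$.*
2. *Let $1\le k\le m$. The functional $u\mapsto u^{(k)}(i,j)$ can be computed from the left side of the square $[i,i+k]\times[j,j+k]$, and also from its right side. In both expressions the top vertex has a non-zero coefficient. Every linear functional that can be computed from either side is a multiple of this one.*
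3. *We have $\tau_m^+(i,j)=0$ if and only if the matrix $M(i,j)$ of $L^{(m-1)}$ is singular. In that case the functionals $u^{(m)}(i,j)$ and $u^{(m)}(i+1,j)$ are proportional.*
4. *Suppose $\tau_m^+(i,l)=0$ for all $l$ in an interval $J$, and let $R=\bigcup_{l\in J}R_m^+(i,l)$. Then $N(L,R)$ is spanned by one solution, which has no zeros on the columns $i+1$ and $i+m$.*

*Proof.* Suppose all $M(i,j)$ are invertible. A solution $u'$ of $L'$ defines $u$ through the inverse matrices. This $u$ satisfies both equalities in (4.1), so it solves $L$. Hence $u\mapsto u'$ is bijective.

Let $R$ have width at least $2$ and height at least $1$, and let $R'$ arise by deleting its right column and top row. Then $u\mapsto u'$ is an isomorphism
$$N(L,R)\cong N(L',R').\tag{4.2}$$
For the inverse, define $u$ as before on the inner columns, and by zero on the two sides.

We now use induction on $m$. After $m-1$ steps, (4.2) identifies $N(L,R_m^+(i,j))$ with the kernel of the matrix $M(i,j)$ of $L^{(m-1)}$. This proves 3, and also 1 for the next value of $m$.

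The two expressions in 2 follow from (4.1). By (4.2), the space $N$ of the square is isomorphic to that of a single face, which is zero. So the $(2k+1)$-dimensional space of solutions on the square embeds into the $(2k+2)$-dimensional space of values on the two sides. These values therefore satisfy exactly one linear relation, up to a factor. This proves 2.

In 4, the isomorphism (4.2) reduces $R$ to a strip of width $2$. There the singular matrices $M(i,l)$ impose a first order recurrence with non-zero coefficients on the middle column. So the space is spanned by one $u$, and $u^{(m-1)}$ has no zeros on column $i+1$. By 2, $u$ cannot vanish identically on column $i+1$ or on column $i+m$. Each of these is adjacent to a column where $u=0$, so $u$ satisfies a first order recurrence along it. Hence $u$ has no zeros there. ∎

Part 2 is an algebraic form of the description of $P_k$ as an intersection of parameter spaces in [AF1, Section 5].

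**Lemma 4.2.** *Let $P=[y]$ have the equation $L$, and suppose $P_m$ exists. Then $L$ is $m$-regular and $P_m=[y^{(m)}]$. Moreover, $P_m$ is singular at $(i,j)$ if and only if $\tau_m^+(i,j)=0$.*

*If $P_m$ is nowhere singular, then it is Goursat degenerate if and only if $y^{(m+1)}\equiv0$. In that case $\tau^+_{m+1}\equiv0$.*

*Proof.* By (4.1), $P_1=[y']$. The vectors $y(i+1,j)$ and $y(i+1,j+1)$ are independent, so $P_1$ is singular at $(i,j)$ exactly when $M(i,j)$ is singular. Induction and Lemma 4.1(3) give the first claims.

If $y^{(m+1)}\equiv0$, then $P_m$ is independent of $j$ by (4.1). Conversely, if $P_m$ is independent of $j$, then $y^{(m+1)}(i,j)$ is a multiple of both $y^{(m)}(i,j)$ and $y^{(m)}(i+1,j)$, so it is zero. In this case every matrix $M$ of $L^{(m)}$ annihilates a non-zero pair, and is singular. ∎

Finally, let $\tau$ belong to (2.1) and $\hat\tau$ to (2.2). The defining matrices are transposes of each other, so
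$$\hat\tau_k^+(i,j)=\pm\tau_k^-(i+1,j),\qquad\hat\tau_k^-(i,j)=\pm\tau_k^+(i,j+1).\tag{4.3}$$
This corresponds to the symmetry of Laplace invariants in [AF1, Section 5].

## 5 Iterated Moutard transformations

Pfaffian formulas for iterated Moutard transformations are known, see [AN, NS]. We include a proof because we also need the kernel and the image.

Fix admissible $\theta^1,\dots,\theta^d$ for an equation (2.1), and write $S=(S^{rs})_{1\le r,s\le d}$ and $T=T^d$. On a rectangle $R$, consider the tuples $(\theta^*,S^{1*},\dots,S^{d*})$ formed by a real solution and a choice of its potentials. Let $\Pi$ be the linear map that sends a tuple to $\operatorname{Pf}(1,\dots,d,*)/T$.

**Lemma 5.1.**

1. *The map $\Pi$ is the composition of the Moutard transformations with $T^k/T^{k-1}$ for $k=1,\dots,d$. Every chain of such transforms of $\theta^*$ comes from a choice of the $S^{r*}$.*
2. *The image of $\Pi$ consists of all solutions on $R$ of the equation with coefficient $a\,T_{10}T_{01}/(TT_{11})$.*
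3. *The kernel of $\Pi$ consists of the tuples $(p\cdot\theta,Sp)$ with $p\in\mathbb R^d$. If such a tuple vanishes at one vertex, then $p=0$.*

*Proof.* For $r,s\in\{2,\dots,d,*\}$, put
$$\tilde\theta^r=S^{1r}/\theta^1,\qquad\tilde S^{rs}=S^{rs}+\tilde\theta^r\theta^s-\theta^r\tilde\theta^s.\tag{5.1}$$
For $u=(\theta^r,\theta^s)$, the relations (2.6) give
$$\det(\tilde u_{10}+u,\ \tilde u+u_{10})=0,\qquad\det(\tilde u_{01}-u,\ \tilde u-u_{01})=0.$$
Expanded, these say that $\tilde S^{rs}$ is a potential of $(\tilde\theta^r,\tilde\theta^s)$. Every potential of this pair arises in this way, since constants can be added to $S^{rs}$.

The Pfaffians of the new data are $\widetilde{\operatorname{Pf}}(I)=\operatorname{Pf}(1,I)/\theta^1$. For even $|I|$, this holds because $\tilde S$ is the Schur complement of the block $\{0,1\}$. For odd $|I|$, adding multiples of the bordering row and column removes the last two terms of $\tilde S^{rs}$, and the border is $S^{1r}/\theta^1$. Induction on $d$ gives 1, and 2 follows from Section 2.

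The map on tuples defined by (5.1) is onto. A tuple in its kernel has $S^{1*}=0$, hence $\theta^*=c\theta^1$, and then $S^{r*}=cS^{r1}$. For $s\ge2$, the map sends $(\theta^s,S^{1s},\dots,S^{ds})$ to $(\tilde\theta^s,\tilde S^{2s},\dots,\tilde S^{ds})$. Induction gives the kernel of $\Pi$.

If $p\cdot\theta=0$ and $Sp=0$ at a vertex, then the matrix with Pfaffian $T\ne0$ annihilates $p$ (for even $d$) or $(0,p)$ (for odd $d$). So $p=0$. ∎

**Lemma 5.2.** *Consider a Pfaffian equation of order $d$. If $\xi(i+1),\dots,\xi(i+k)$ are linearly dependent, then $\tau_k^+(i,j)=0$. The converse holds if $Y(j),\dots,Y(j+k)$ affinely span $\mathbb R^d$.*

*Proof.* We work on $R_k^+(i,j)$. Let $\theta^*(l,\cdot)=f(l)$, where $f(i)=f(i+k+1)=0$, and choose the potentials that vanish on the left side. By (2.4), their values on the right side are
$$S^{r*}=-\sum_{l=i+1}^{i+k}f(l)\,\xi^r(l).\tag{5.2}$$
If $f$ is a linear dependence of the $\xi(l)$, then the tuple is non-zero and vanishes on both sides. Its image under $\Pi$ vanishes on both sides, and is non-zero by Lemma 5.1(3).

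Conversely, take a non-zero solution that vanishes on both sides, and a preimage under $\Pi$. Apply Lemma 5.1(3) to the left side. After subtracting an element of the kernel, the tuple vanishes there, so $\theta^*(l,\cdot)=f(l)$ for some $f$.

On the right side the tuple equals $(p\cdot\theta,Sp)$ for some $p$. Thus $p\cdot Y$ is constant on $[j,j+k]$, which forces $p=0$. By (5.2), $f$ is a linear relation among the $\xi(l)$. It is non-zero because the tuple is non-zero. ∎

## 6 Terminating Laplace sequences

A *band of width $d$* for a Moutard equation is a family of solutions $(v_i)_{i\in\mathbb Z}$ such that $v_i$ vanishes outside the columns $i+1,\dots,i+d$ and has no zeros on the columns $i+1$ and $i+d$. Its *span* consists of the locally finite sums $\sum_i C_iv_i$, with arbitrary real or vector coefficients.

The following lemma is the main step.

**Lemma 6.1.** *Suppose a Moutard equation has a band of width $d\ge2$. Then there is a solution $\theta$ without zeros such that the transformed equation has a band of width $d-1$. Each element of the span of the old band has a transform in the span of the new band.*

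*Proof.* The numbers $\omega_{kl}=\omega(v_k,v_l)$ are skew-symmetric and vanish for $|k-l|>d$. Moreover,
$$\omega_{k,k+d}=v_k(k+d,j)\,v_{k+d}(k+d+1,j)\ne0.$$
Hence the space
$$W=\Big\{x\in\mathbb R^{\mathbb Z}\ \Big|\ \sum_kx_k\omega_{kl}=0\text{ for all }l\Big\}$$
has dimension $2d$, and any $2d$ consecutive entries are coordinates on it. On $W$, consider the quadratic forms
$$q_i(x)=\sum_{k\le i<l}\omega_{kl}x_kx_l.$$
Since $q_i-q_{i-1}=-x_i\sum_kx_k\omega_{ki}=0$, they all equal one form $q$.

The form $q_0$ pairs $(x_{1-d},\dots,x_0)$ with $(x_1,\dots,x_d)$ through an invertible triangular matrix. So $q$ has signature $(d,d)$. Its null cone contains a copy of $\mathbb S^{d-1}\times\mathbb S^{d-1}$ that spans $W$. For $d\ge2$ this is a connected analytic manifold, so each hyperplane meets it in a set of measure zero.

Put $\theta=\sum_kx_kv_k$. Each $x_k$ is a non-zero linear functional on $W$, and so is each value
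$$\theta(i,j)=\sum_{k=i-d}^{i-1}x_kv_k(i,j).$$
We can therefore choose $x\in W$ with $q(x)=0$ such that none of these countably many functionals vanishes.

The solution $h_i=\sum_{l>i}x_lv_l$ is zero on the columns $\le i+1$ and equals $\theta$ on the columns $\ge i+d+1$. Let $S_i$ be the potential of $(\theta,h_i)$ that vanishes on the columns $\le i+1$. It is constant on the columns $\ge i+d+1$. Summing (2.4) along a row shows that this constant is $q_i(x)=0$.

Thus $\tilde v_{i+1}=S_i/\theta$ vanishes outside the columns $i+2,\dots,i+d$. On the extreme columns, (2.4) gives
$$\begin{aligned}S_i(i+2,j)&=x_{i+1}\,\theta(i+1,j)\,v_{i+1}(i+2,j)\ne0,\\ S_i(i+d,j)&=-x_i\,\theta(i+d+1,j)\,v_i(i+d,j)\ne0.\end{aligned}$$
So $(\tilde v_i)$ is a band of width $d-1$.

Finally, $v_i=(h_{i-1}-h_i)/x_i$ has the transform $(\tilde v_i-\tilde v_{i+1})/x_i$. Summing proves the last claim. ∎

**Lemma 6.2.** *A Moutard equation with a band of width $1$ is the transform of the equation $a\equiv1$ with some $\theta^1=X^1(i)+Y^1(j)$, where $X^1(i)=(-1)^i$. Each element of the span of the band is the transform of a solution $F(i)$ with the potential $(Y^1-X^1)F$.*

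*Proof.* Apply (2.1) to $v_{i-1}$ on the faces on both sides of column $i$. This gives
$$a(i,j)=\frac{v_{i-1}(i,j)}{v_{i-1}(i,j+1)}=\frac1{a(i-1,j)}.$$
Put $r_j=v_{-1}(0,j)$, scaled so that no $r_j$ equals $1$. Then $a(i,j)=(r_j/r_{j+1})^{(-1)^i}$, and the span consists of the functions $r_j^{(-1)^i}F(i)$.

Put $Y^1(j)=(1+r_j)/(1-r_j)$. Then $\theta^1$ has no zeros, and
$$\frac{\theta^1_{10}}{\theta^1}=\frac{Y^1-X^1}{Y^1+X^1}=r_j^{(-1)^i}.$$
So the transformed coefficient is $a$. By (2.4), $(Y^1-X^1)F$ is a potential of $(\theta^1,F)$, and the corresponding transform is $r_j^{(-1)^i}F(i)$. ∎

**Proposition 6.3.** *A $d$-regular Moutard equation has $\tau_d^+\equiv0$ if and only if it is a Pfaffian equation of order $d$ with $X^1(i)=(-1)^i$. For any such representation:*

1. *any $d+1$ consecutive points of $X$ are affinely independent;*
2. *$\tau_{d+1}^-\equiv0$, and $\tau_d^-(i,j)=0$ if and only if $\det(\eta(j+1),\dots,\eta(j+d))=0$;*
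3. *if $\tau^-_{d-1}$ has no zeros, then $\tau_d^-\equiv0$ if and only if $p\cdot Y$ is $2$-periodic for some $p\ne0$.*

*Proof.* Suppose $\tau_d^+\equiv0$. Lemma 4.1(4) with $J=\mathbb Z$, followed by extension by zero, gives a band of width $d$. Apply Lemma 6.1 $d-1$ times, and then Lemma 6.2.

Moutard transformations are invertible. So the equation arises from $a\equiv1$ by transformations with solutions $\vartheta^1,\dots,\vartheta^d$ without zeros, where $\vartheta^1=(-1)^i+Y^1(j)$. By Lemma 5.1(2), we can successively choose $\theta^k$ and $S^{1k},\dots,S^{k-1,k}$ such that $T^k/T^{k-1}=\vartheta^k$. Each $\theta^k$ solves the equation $a\equiv1$, so it has the form $X^k(i)+Y^k(j)$. This is the required representation.

Conversely, if $X^1=(-1)^i$, then all $\xi(i)$ lie in the hyperplane $x^1=0$. Lemma 5.2 gives $\tau_d^+\equiv0$.

By regularity and Lemma 5.2, the vectors $\xi(i+1),\dots,\xi(i+d-1)$ span this hyperplane. The vector $X(i+1)-X(i)$ does not lie in it, which proves 1. The transposed Lemma 5.2 now gives 2.

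In 3, the same lemma shows that any $d-1$ consecutive $\eta(j)$ are independent. So all the determinants in 2 vanish exactly when all $\eta(j)$ lie in one hyperplane $p\cdot x=0$. ∎

*Proof of Theorem 3.2.* Part 1 follows from Lemma 4.2, Proposition 6.3 and Lemma 5.1(2).

For part 2, put $d=m+1$. First let $P=[y]$ be a BS-Kœnigs net with Goursat degenerate $P_m$. By Lemma 4.2, its Moutard equation is $d$-regular, with $\tau_d^+\equiv0$ and $y^{(d)}\equiv0$.

Let $(v_i)$ be the band from Lemma 4.1(4). Then $v_i^{(m)}$ is non-zero and supported on column $i+1$. Along that column, both $v_i^{(m)}$ and $y^{(m)}$ satisfy the first order recurrence $u'=0$. Hence $y^{(m)}=\sum C_iv_i^{(m)}$ for some vectors $C_i$, and $y=\sum C_iv_i$ by Lemma 4.1(1).

By Lemmas 6.1 and 6.2, $y$ is the end of a chain of transforms that starts with a solution $F(i)$ and the potential $(Y^1-X^1)F$. Lemma 5.1(1) gives the stated form.

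Conversely, let $y$ have this form. The equation is $d$-regular by Lemma 4.2, and $\tau_d^+\equiv0$ by Proposition 6.3. Fix $i$. We change $F$ to the left of column $i$, keeping $F$ and the potentials on the columns $\ge i$.

Set $F(k)=0$ for $k<i-m$. On these columns each $S^{r*}$ is then constant. The constant depends affinely on $F(i-m),\dots,F(i-1)$, with linear part
$$\sum_{k=i-m}^{i-1}\xi^r(k)F(k).$$
These $\xi(k)$ span the hyperplane $x^1=0$, so we can make the constants vanish for all $r\ge2$. For $r=1$ the constant vanishes anyway, because $S^{1*}=(Y^1-X^1)F$ still holds.

The new solution is zero far to the left and agrees with $y$ on column $i$. By parts 2 and 3 of Lemma 4.1, $y^{(d)}(i,j)=0$ for all $j$. Since $i$ was arbitrary, $P_m$ is Goursat degenerate by Lemma 4.2. ∎

*Proof of Theorem 3.3.* Part 2 and the uniqueness of $(c_k)$ follow from Proposition 6.3 and the transposed Lemma 4.2.

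On tuples, consider the non-zero functional $\ell=\sum_kc_k\theta^*(i+k,j)$. It is independent of $j$ because $\sum c_k=0$, and it vanishes on the tuples $(p\cdot\theta,Sp)$.

Apply Lemma 5.1(3) to the segment $[i,i+d+1]\times\{j\}$. It shows that $\ell$ is a linear combination of the values of the image under $\Pi$ on this segment. Applied to the coordinates of $y$, this is the claim about $Z(i)$.

The same holds for every $j$. If $P_{-d-1}$ exists, the transposed Lemmas 4.1(2) and 4.2 therefore show that $Z(i)$ represents $P_{-d-1}(i,j)$. ∎

*Proof of Corollary 3.4.* By (2.3), the solutions of (2.2) are the functions $y_{10}+y_{01}$, where $y$ solves (2.1). By Lemma 4.2 and (4.3), existence of $D_m$ implies that $\tau_k^-$ has no zeros for $k<m$, and $D_m$ is Laplace degenerate exactly when $\tau_m^-\equiv0$. In the Goursat case, $\tau_m^-$ has no zeros and $\tau_{m+1}^-\equiv0$.

Likewise, the singularities of $D_{-k}$ correspond to the zeros of $\tau_k^+$. All claims now follow from the transposed Proposition 6.3 and Lemma 5.1(2). ∎

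## 7 Discrete isothermic surfaces

We prove Theorem 3.5 by starting from an explicit surface and lengthening both halves of its Laplace sequence.

Let $y$ be a solution of (2.1) in the light cone of $\mathbb R^{4,1}$. Then $[y]$ lies in $\mathbb S^3\subset\mathbb{RP}^4$ and has circular faces. Taking scalar products in (2.1) gives, for some functions $A$ and $B$,
$$\langle y,y_{10}\rangle=A(i),\quad\langle y,y_{01}\rangle=B(j),\quad\langle y,y_{11}\rangle=a(A+B),\quad\langle y_{10},y_{01}\rangle=\frac{A+B}a.\tag{7.1}$$

**The initial surface.** Write $\mathbb R^{4,1}=\mathbb R^{2,1}\oplus\mathbb C$. Choose points $h(i)$ on one sheet of $\langle h,h\rangle=-1$, and real numbers $\varphi_j,\psi,r_0$. Put $\epsilon_j=(\varphi_{j+1}-\varphi_j)/2$, and define
$$r_jr_{j+1}=\frac{\sin(\epsilon_j+(-1)^j\psi)}{\sin(\epsilon_j-(-1)^j\psi)},\qquad\rho=r_j^{(-1)^i},\qquad x=\Big(h(i),\ e^{\mathrm i(\varphi_j+(-1)^{i+j}\psi)}\Big).$$
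We have
$$x_{01}-x=\Big(0,\ 2\mathrm i\,e^{\mathrm i(\varphi_j+\epsilon_j)}\sin(\epsilon_j-(-1)^{i+j}\psi)\Big),$$
so $x_{11}-x_{10}=\rho\rho_{01}(x_{01}-x)$. Hence the null vectors $y=\rho x$ solve (2.1) with $a=\rho/\rho_{01}$. Here
$$A(i)=\langle h(i),h(i+1)\rangle+\cos2\psi,\qquad B(j)=\cos2\epsilon_j-\cos2\psi.$$

**Darboux transforms.** We recall this construction from [HHP, BS1] in our notation. Given a null vector $s_0$, put $\lambda=\langle s_0,y(0,0)\rangle$. We seek a solution $\theta$ and a potential $s$ of $(\theta,y)$ such that $\theta(0,0)=1$, $s(0,0)=s_0$ and $\langle s,y\rangle=\lambda\theta$. Along edges, the last condition reads
$$\begin{aligned}(\lambda+A)\theta_{10}&=\langle s,y_{10}\rangle,&(\lambda+A)\theta&=\langle s_{10},y\rangle,\\ (\lambda-B)\theta_{01}&=\langle s,y_{01}\rangle,&(\lambda-B)\theta&=\langle s_{01},y\rangle.\end{aligned}\tag{7.2}$$
If $\lambda+A$ and $\lambda-B$ have no zeros, this determines $\theta$ and $s$ on the axes, and hence everywhere. By (2.4), (2.5) and (7.1), the function $\langle s,y\rangle$ solves (2.1). So it equals $\lambda\theta$ everywhere.

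Equations (2.4) and (7.2) also give
$$\langle s,s\rangle=\langle s,s_{10}\rangle-A\theta\theta_{10}=\langle s_{10},s_{10}\rangle,$$
and the same in the other direction with $B$. Thus the Moutard transform $\tilde y=s/\theta$ lies in the light cone and has the same $A$ and $B$. The *identity parameter* $s_0=-y(0,0)$ gives $\theta=(-1)^i$, $\tilde a=a$ and $\tilde y=-y$.

**Genericity.** Let $\mathcal F_1$ be the family of initial surfaces, and $\mathcal F_{m+1}$ the family of Darboux transforms of members of $\mathcal F_m$. We exclude parameters for which a denominator vanishes. Write each $s_0$ as $t(e,1)$ with $(t,e)\in\mathbb R\times\mathbb S^3$. Then every parameter ranges over a connected analytic manifold.

*Generic* means almost every, for independent parameters with smooth positive densities. Generically the $A(i)$ are pairwise distinct, so are the $B(j)$, and $A$, $B$, $A+B$ have no zeros. The identity parameter then shows that generically no denominator vanishes.

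Every value of $y$ or $a$ is a quotient of analytic functions of finitely many parameters. So a rational relation among such values either fails generically, or holds for all members for which it is defined. Each $\mathcal F_m$ is invariant under shifts of $\mathbb Z^2$. Therefore:

> (∗) A rational relation that holds with positive probability holds generically at every place in the lattice.

**Lemma 7.1.** *Let $y\in\mathcal F_m$ be generic, and let $\ell$ be a non-zero linear functional of finitely many values in one row or one column. Then $\ell(\theta)\ne0$ for generic $s_0$.*

*Proof.* It suffices to find one Darboux transform with $\ell(\theta)\ne0$. Rescaling $(\theta,s)$ lets us prescribe the initial values at any vertex.

For a row, let $(k+1,j)$ be the last vertex that occurs in $\ell$. Prescribe $\theta(k,j)=1$ and $s(k,j)=s'$. Let $s'$ tend, through generic values, to a null vector $s''$ with
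$$\langle s'',y(k,j)\rangle=-A(k),\qquad\langle s'',y(k+1,j)\rangle\ne0.$$
By (7.2), $\theta(k+1,j)$ is unbounded. Each $\theta(l,j)$ with $l\le k$ stays bounded, because the $A(i)$ are distinct. So $\ell(\theta)$ is unbounded. For a column, use $B$ in the same way. ∎

**Lemma 7.2.** *Suppose that, for generic members $P=[y]$ of $\mathcal F_m$, the transform $P_k$ exists and is Laplace degenerate. Then, for generic members $\tilde P=[\tilde y]$ of $\mathcal F_{m+1}$, the transform $\tilde P_{k+1}$ exists and is Laplace degenerate. The same holds backwards.*

*Proof.* Non-degeneracy of a face of $\tilde P,\dots,\tilde P_{k-1}$ is an open condition that holds at the identity parameter. So $\tilde P_k$ exists generically.

Put $\kappa_j(u)=u^{(k)}(0,j)$. By Lemma 4.1, this functional can be computed from the segment $\{i\}\times[j,j+k]$ for any $i$. Let $(v_i)$ be the band of width $k$, and put
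$$\mu_j(u)=\kappa_{j+1}(\theta)\,\kappa_j(u)-\kappa_j(\theta)\,\kappa_{j+1}(u).$$
By Lemma 7.1, generically
$$\kappa_j(\theta)\ne0,\qquad\omega(\theta,v_i)\ne0,\qquad\mu_j(y)\ne0\qquad\text{for all }i,j.$$
For the last of these, note that $\kappa_j(y)\ne0$, and that $\theta(0,j+k+1)$ occurs in $\kappa_{j+1}(\theta)$ but not in $\kappa_j(\theta)$.

*Step 1: $\tilde P_k$ is nowhere singular.* Let $\tilde u=S/\theta$ be the transform of a solution $u$ on $R_k^+(i,j)$, and suppose it vanishes on both vertical sides. Then $u/\theta$ is constant on each side. Subtracting a multiple of $\theta$, we may assume $u=0$ on the left and $u=c\theta$ on the right.

Computing $\kappa_j(u)$ on both sides gives $c=0$. So $u=c'v_i$ by Lemma 4.1(4). Since $S$ vanishes on both sides, $c'\omega(\theta,v_i)=0$. Hence $u=0$ and $\tilde u=0$.

*Step 2: $\tilde y^{(k+1)}(i,j)$ is a non-zero multiple of $\mu_j(y)$.* The functional $\mu_j$ vanishes on $\theta$ and can be computed from any segment $\{i\}\times[j,j+k+1]$. On such a segment, $\tilde u$ determines $u$ up to a multiple of $\theta$. So $\mu_j(u)$ can be computed from $\tilde u$ on any of these segments. The claim follows from Lemma 4.1(2), which applies by Step 1.

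*Step 3: $\tilde P_k$ is non-degenerate.* Otherwise, by (∗), all its faces are degenerate. Since $\tilde y^{(k)}$ solves a Laplace equation, the four vertices of each face are then collinear. So the line
$$\tilde P_k(i,j)\vee\tilde P_k(i+1,j)=\tilde P_{k-1}(i+1,j)\vee\tilde P_{k-1}(i+1,j+1)$$
is independent of $j$. The points of $\tilde P_k$ are the intersections of consecutive such lines, so $\tilde P_k$ is Goursat degenerate. By Lemma 4.2, this contradicts Step 2.

Thus $\tilde P_{k+1}$ exists and equals $[\mu_j(y)]$, which is independent of $i$. The backwards statement has the transposed proof. ∎

*Proof of Theorem 3.5.* Take a generic initial surface $P$. By (7.1), the vertices of a face are distinct points of $\mathbb S^3$, so $P$ is non-degenerate.

For a Moutard equation, $\tau_1^+=\pm(1-aa_{10})$ and $\tau_1^-=\pm(1-aa_{01})$. Hence $P_1$ is Laplace degenerate. Generically $r_j\ne r_{j+2}$, so $P_{-1}$ is nowhere singular.

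As in Step 3, a degenerate face of $P_{-1}$ would make three consecutive points of a row of $P$ collinear. This is impossible, because they are distinct points of $\mathbb S^3$. So $P_{-2}$ exists, and it is Laplace degenerate by Theorem 3.3.

By Lemma 7.2 and induction, $P_m$ and $P_{-m-1}$ exist and are Laplace degenerate for generic members of $\mathcal F_m$. Project stereographically from a point of $\mathbb S^3$ that lies in none of the countably many face planes of $P_{-m},\dots,P_{m-1}$. This preserves circles, the Moutard equation and the non-degeneracy of these nets, and it commutes with their Laplace transformations. ∎

## 8 Local singularities

We need two facts about the determinants of a Moutard equation.

**Lemma 8.1.** *We have $\tau_k^+(i,j)=0$ if and only if there is a non-trivial solution on $R_k^+(i,j)$ that is $2$-periodic along the bottom side and along the top side.*

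*Proof.* The determinant vanishes exactly when the transposed system has a non-zero solution $z$ on the faces. Its equations at interior vertices are (2.2). They say that $z$ comes from a non-trivial solution $u$ through (2.3). Its remaining equations belong to the inner vertices $(p,l)$ of the bottom and top sides, where they read $u(p-1,l)=u(p+1,l)$. ∎

**Lemma 8.2.** *Let $f$ be a corner face of $R_k^\pm(i,j)$. Then $\tau_k^\pm(i,j)=C_0+C_1a(f)$, where $C_0$ and $C_1$ do not involve $a(f)$. One of them equals $\tau_{k-1}^\pm$ of a subrectangle, up to a sign and a Laurent monomial in the values of $a$.*

*Proof.* The value $a(f)$ occurs in only one row of the matrix. For $R_k^+(0,0)$ and $f=(0,0)$, setting $a(f)=0$ makes the matrix block triangular, with three blocks:

- The left column of faces determines $u(1,1),\dots,u(1,k)$ in turn.
- The faces of $R^+_{k-1}(1,1)$ give the matrix of $\tau_{k-1}^+(1,1)$.
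- The remaining bottom faces determine $u(k,0),\dots,u(1,0)$ in turn.

This gives the claim for $C_0$. The other cases follow by transposition and by reflections, which replace $a$ with $1/a$ after rescaling the equations. ∎

*Proof of Theorem 3.6.* In part 1, Lemma 4.1(4) gives a non-zero solution on $R^-_{m+1}(i,j)$ that vanishes on the vertical sides. It is non-trivial, so $\tau_{m+1}^-(i,j)=0$ by the transposed Lemma 8.1. The transposed Lemma 4.2 finishes the proof.

For part 2, we may assume $e\ne e'$. Put $R=R_m^+(e)$ and $R'=R_m^+(e')$. Let $V$ be the set of coefficients $a$ such that $\tau_m^+(e)=\tau_m^+(e')=0$ and $\tau^+_{m-1}\ne0$ for all subrectangles of $R$ and $R'$.

Choose a corner face $f$ of $R$ outside $R'$, and a corner face $f'$ of $R'$ outside $R$. By Lemma 8.2, $V$ is the graph of two rational functions $a(f),a(f')$ over a Zariski open set of the other, *free*, values. Hence a polynomial that is non-zero at one point of $V$ is non-zero at generic points of $V$.

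Theorem 3.5 provides a point of $V$ at which all $\tau_k^+$ with $k<m$ and all $\tau_k^-$ with $k\le m$ are non-zero. We show by induction that $\tau_k^-(i,j)$ is also generically non-zero for $k>m$. Put $U=R_k^-(i,j)$.

*The general case.* Suppose some corner face $g$ of $U$ is free, and $a(g)$ influences no dependent value inside $U$. Then Lemma 8.2 and the induction hypothesis give the claim. This applies if a corner face of $U$ lies outside $R\cup R'$.

Otherwise, since $U$ is taller than $R$ and $R'$, we may assume that $R$ contains both bottom corner faces of $U$ and $R'$ contains both top ones. Then $k=m+1$, and the three rectangles have the same columns. If $R\not\subset U$, take $f$ at the bottom of $R$ and $g$ at the bottom of $U$, and the same argument applies. The case $R'\not\subset U$ is symmetric.

*The remaining case.* After a shift, $U=R_{m+1}^-(0,0)$, $e=(0,0)$ and $e'=(0,2)$. Take $f$ in the bottom row and $f'$ in the top row of faces of $U$. Then $\tau_m^+(0,1)$ involves only free values, and it is a non-zero polynomial by Lemma 8.2. Choose $a\in V$ with $\tau_m^+(0,1)\ne0$.

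Apply Lemma 8.1 to $R$ and $R'$. After subtracting trivial solutions and extending by trivial solutions, we get non-trivial solutions $w,w'$ on $U$ and trivial solutions $t,t'$ such that
$$w=0\text{ on row }0,\quad w=t\text{ on rows}\ge m,\qquad w'=t'\text{ on rows}\le2,\quad w'=0\text{ on row }m+2.$$

Any solution that vanishes on row $0$ satisfies $u(p+1,1)=a(p,0)u(p,1)$. So if $w$ had a zero on row $1$, it would vanish on that row. For $m=1$ this means $w=0$. For $m>1$ it contradicts $\tau_{m-1}^+\ne0$, by Lemma 8.1. Hence $w$ has no zeros on row $1$, and likewise $w'$ has none on row $m+1$.

Add a small trivial solution to $w$ on the rows $\ge1$, and redefine $a(p,0)=w(p+1,1)/w(p,1)$ for $0\le p\le m$. Do the same for $w'$ and the top row of faces. Both functions remain solutions, $a$ remains in $V$, and $\tau_m^+(0,1)$ is unchanged. In this way we make $t$ and $t'$ linearly independent.

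Now let $u$ be a solution on $U$ that vanishes on the rows $0$ and $m+2$. There are constants $c,c'$ with $u=cw$ on row $1$ and $u=c'w'$ on row $m+1$. The solution $u-cw-c'w'$ equals $-c't'$ on row $1$ and $-ct$ on row $m+1$. By Lemma 8.1 it is trivial on $R_m^+(0,1)$, so $ct=c't'$. Hence $c=c'=0$, and then $u=0$. Thus $\tau_{m+1}^-(0,0)\ne0$ at this point of $V$, which completes the induction.

*The net.* Take a generic $a\in V$. By Lemma 4.1(1) and its transpose, the values of $u^{(k)}$ at three vertices of a face are independent functionals of $u$ for $0\le k<m$, and the same holds for all backwards iterates. So for generic values of $y$ in $\mathbb R^{n+1}$ on the axes, all the nets $P_k$ with $-\infty<k<m$ are non-degenerate. By Lemma 4.2, $P_m$ is singular at $e$ and $e'$. ∎

## 9 Concluding remarks

### 9.1 The extra step

By Lemma 5.2, every Pfaffian equation of order $d$ has $\tau_{d+1}^+\equiv\tau_{d+1}^-\equiv0$. This is the symmetry familiar from the smooth theory. However, the length is governed by the central differences $\xi$ and $\eta$. A $2$-periodic coordinate of $X$ is annihilated by central differences without being constant, and so it can shorten the forwards half alone. Theorem 3.2 shows that this accounts for the extra step observed in [AF1].

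### 9.2 Open questions

Theorem 3.6 concerns singularities of a single transform $P_m$. We have not determined which larger sets of singularities, possibly spread over several transforms, force a backwards singularity. It also remains to describe which curves $X,Y,F,G$ give periodic nets, and which give isothermic surfaces.
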